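\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}

\title{Kinetic All $k$-Nearest Neighbors in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic kinetic data structure (KDS) for the ordered $k$ nearest neighbors of each of $n$ points that move in $\R^d$ along polynomial trajectories of bounded degree. For every $k$ and every fixed $d$, it uses $O(kn)$ space and processes $O(kn^2\beta^2\log^2 n)$ events, each in worst-case time $O(\log^2 n)$; here $\beta=\beta(n)$ is the nearly constant Davenport--Schinzel factor. Once $k$ exceeds a fixed power of $\log n$, the number of events is $O(kn^2\beta)$. The output has size $kn$ and can change $\Omega(kn^2)$ times. The best previous KDS uses $O(n\log^{d+1}n+kn)$ space, and its event bound is at least cubic.

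As further applications, we maintain all the $(1+\epsilon)$-nearest neighbors and the closest pair in linear space, with KDS's that are efficient, responsive, and local. None of these bounds depends on the spread of the points, and $d$ affects only the constant factors.
\end{abstract}

\section{Introduction}
Collision avoidance, mobile networking, and particle simulation all need to know which objects are near which others while the objects move. Kinetic data structures track such information by doing work only at discrete events. In the plane, the basic proximity problems have had linear-space kinetic solutions for some time. In higher dimensions, the known solutions either pay a logarithmic factor per dimension or depend on the ratio of the largest to the smallest distance. This paper avoids both costs.

\subsection{Problem Statement}
Let $P$ be a set of $n$ points in $\R^d$, with $d\ge2$ fixed, and let $1\le k<n$. The \emph{all $k$-nearest neighbors} problem asks, for each $p\in P$, for the $k$ other points closest to $p$, in order of distance. The \emph{all $(1+\epsilon)$-nearest neighbors} problem asks, for each $p$, for another point whose distance from $p$ is at most $1+\epsilon$ times the least possible; $\epsilon>0$ is a constant. The \emph{closest pair} is the pair of points at minimum distance.

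\subsection{KDS Framework}
We use the model of Basch, Guibas, and Hershberger~\cite{BGH}. Every coordinate of every point is a polynomial in time of degree at most a constant $s\ge1$. A KDS stores \emph{certificates}, which are conditions that together imply that its output is correct, and keeps their failure times in a priority queue. The failure of a certificate is an \emph{event}. Up to polylogarithmic factors, a KDS is \emph{efficient} if it has no more events than the worst-case number of changes to the output, \emph{compact} if its size is that of the input and output, \emph{responsive} if each event takes constant time, and \emph{local} if each point is in a constant number of certificates.

We assume general position: points do not collide, and the polynomials that compare two projections or two squared distances are nonzero, have simple roots, and vanish at different times for different comparisons. Finding the roots of a polynomial of bounded degree and computing $\lfloor\log x\rfloor$ take constant time. We write $\beta=\beta(n)=\lambda_{2s+2}(n)/n$, where $\lambda_r(n)$ is the maximum length of a Davenport--Schinzel sequence of order $r$ on $n$ symbols.

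\subsection{Related Work}
\paragraph{Stationary setting.}
Vaidya~\cite{V} finds all the $1$-nearest neighbors in $O(n\log n)$ time. Callahan and Kosaraju~\cite{CK} find all the unordered $k$-nearest neighbors in $O(n\log n+kn)$ time, using their well-separated pair decomposition.

\paragraph{Kinetic setting.}
In the plane, linear space suffices for the closest pair~\cite{BGH} and for all the $1$-nearest neighbors~\cite{RAKWZ}. In $\R^d$, Basch, Guibas, and Zhang~\cite{BGZ} maintain the closest pair in $O(n\log^{d-1}n)$ space, and Agarwal, Kaplan, and Sharir~\cite{AKS} maintain all the $1$-nearest neighbors in $O(n\log^d n)$ space. Both use multidimensional range trees, as does the kinetic spanner of Abam and de Berg~\cite{AdB}. Gao, Guibas, and Nguyen~\cite{GGN} and Chan and Rahmati~\cite{CR} avoid range trees, but their bounds contain a factor $\log\Delta$, where $\Delta$ measures the range of the distances and is not bounded in terms of $n$.

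The closest work is that of Rahmati, Abam, King, and Whitesides~\cite{RAKW}. Their \emph{$k$-Semi-Yao graph} ($k$-SYG) joins each point to the first $k$ points, in order of projection, in each of $O(1)$ cones around it. With this graph they maintain all the $k$-nearest neighbors in $O(n\log^{d+1}n+kn)$ space with $O(n^2\phi(n))$ events, where $\phi(n)=\Omega(n)$ is the complexity of a level in an arrangement of $n$ curves. We know of no later improvement. Among the open problems in \cite[Section~8]{RAKW} are to reduce this number of events, to obtain polylogarithmic worst-case time per event for all the $1$-nearest neighbors, and to obtain linear space for all the (approximate) $1$-nearest neighbors.

\subsection{Our Contributions}
Our main result, Theorem~\ref{thm:main}, maintains all the $k$-nearest neighbors in $O(kn)$ space, with a number of events that is optimal up to a factor $O(\beta^2\log^2n)$ for every $k$, and with worst-case time $O(\log^2n)$ per event. Theorem~\ref{thm:approx} gives linear-space KDS's that meet all four criteria for the $(1+\epsilon)$-nearest neighbors and the closest pair. These results answer the three questions above, except that the exact structure, like its predecessors, is not local. Table~\ref{tab} compares the bounds. For the $1$-nearest neighbors and the closest pair, linear space costs about one extra logarithm in the number of events.

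\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|c|c|c|c|}\hline
Problem & Space & Events & Time & Local\\\hline
All $k$-NNs~\cite{RAKW} & $n\log^{d+1}n+kn$ & $n^2\phi(n)$ & $n^2\phi(n)\log n$ total & No\\
All $k$-NNs, here & $kn$ & $kn^2\beta+n^2\beta^2(k^{1-\delta}+\log n)\log n$ & $\log^2n$/event & No\\\hline
All $1$-NNs~\cite{RAKW} & $n\log^dn$ & $n^2\beta^2\log n$ & $n^2\beta\log^{d+1}n$ total & No\\
All $1$-NNs, here & $n$ & $n^2\beta^2\log^2n$ & $n^2\beta^2\log^3n$ total & No\\\hline
$(1+\epsilon)$-NNs~\cite{RAKW} & $n\log^dn$ & $n^2\log^dn$ & $\log^dn\log\log n$/event & Yes\\
$(1+\epsilon)$-NNs, here & $n$ & $n^2\beta^3\log n$ & $\log^2n$/event & Yes\\\hline
Closest pair~\cite{BGZ} & $n\log^{d-1}n$ & $n^2\beta\log n$ & $\log^dn$/event & Yes\\
Closest pair, here & $n$ & $n^2\beta^4\log^2n$ & $\log^2n$/event & Yes\\\hline
\end{tabular}
\caption{Asymptotic upper bounds in $\R^d$. The constant $\delta>0$ depends only on $s$.}\label{tab}
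\end{table}

Much of the saving in events comes from a simple change, made in Section~\ref{sec:app}, that would also apply to the $k$-SYG. The main work is to replace the $k$-SYG by a \emph{relaxed $k$-SYG}, which changes only $O(n^2\beta\log n)$ times, whatever $k$ is, and needs no range trees. We build a linear-size pair decomposition of a snapshot of the points and keep using it while they move. Its distances may soon be meaningless. Its \emph{directions}, however, stay nearly correct for every pair that has not swapped in one of $O(1)$ sorted lists, and directions suffice to rule out a neighbor. We add edges to account for the swaps, and take a new snapshot when the space runs out.

\subsection{Outline}
Section~\ref{sec:pre} collects tools. Section~\ref{sec:key} defines the relaxed $k$-SYG and proves its two key properties. Section~\ref{sec:static} builds the snapshot structure, and Section~\ref{sec:kin} maintains the graph. Sections~\ref{sec:app} and~\ref{sec:approx} treat exact and approximate neighbors. Section~\ref{sec:end} states what remains open.

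\section{Preliminaries}\label{sec:pre}
\paragraph{Directions and swaps.}
Fix a constant $0<\theta\le1/20$. Let $U$ be a set of $O(1)$ unit vectors, no two parallel, such that every direction is within angle $\theta/2$ of a member of $U$. For each $u\in U$ we keep a kinetic sorted list $L(u)$ of the points $p$, in increasing order of $u\cdot p$. An event in one of these lists is a \emph{swap}. There are $O(n^2)$ swaps, each takes $O(\log n)$ time, and each point is in $O(1)$ list certificates.

\begin{lemma}\label{lem:dir}
If $v,v'\ne0$ and $(u\cdot v)(u\cdot v')\ge0$ for all $u\in U$, then $\angle(v,v')\le\theta$. In particular, if $p$ and $q$ do not swap strictly between two times, then the directions of $p-q$ at these times differ by at most $\theta$.
\end{lemma}
\begin{proof}
Suppose $\alpha=\angle(v,v')>\theta$. The vector $v/|v|-v'/|v'|$ makes angle $(\pi-\alpha)/2$ with $v$ and $(\pi+\alpha)/2$ with $v'$. Any $u\in U$ within $\theta/2$ of it has $u\cdot v>0>u\cdot v'$.
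\end{proof}

\paragraph{Levels.}
An \emph{arc} is the graph of a polynomial of degree at most $2s$ over an interval. A \emph{vertex} is a crossing of two arcs. Its \emph{level} is one plus the number of arcs strictly below it.

\begin{theorem}[\cite{SA,Sh,Chan,AACS}]\label{thm:levels}
For $m$ arcs in general position, the lower envelope has complexity $O(m\beta(m))$, and there are $O(jm\beta(m))$ vertices of level at most $j$. If the arcs are defined for all times, there are $O(j^{1-\delta}m\beta(m))$ vertices of level exactly $j$, where $\delta\in(0,1)$ depends only on $s$.
\end{theorem}

\paragraph{Maintaining a minimum.}
\begin{theorem}[{\cite[Theorem~3.1]{AKS}}]\label{thm:tour}
Consider a set of at most $n$ polynomials of degree at most $2s$, initially empty, that undergoes $m$ insertions and deletions. A kinetic tournament maintains its minimum in linear space, with $O(m\beta\log n)$ events and total time $O(m\beta\log^2n)$. Each update or event takes worst-case time $O(\log^2n)$. Each certificate compares two elements, and each element is in $O(\log n)$ certificates. A tournament on a given set can be built in linear time.
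\end{theorem}

\paragraph{Static structures.}
We use two structures that take $O(n)$ space and $O(n\log n)$ deterministic construction time. For a constant $\eta>0$, a \emph{well-separated pair decomposition} (WSPD)~\cite{CK} is a binary tree with leaf set $P$ together with $O(n)$ pairs of nodes. Any two points lie on opposite sides of exactly one pair, and both sides of a pair have diameter at most $\eta$ times the distance between them. Chazelle's structure~\cite{Chaz} counts, in $O(\log n)$ time, how many of $n$ planar points lie in an axis-parallel rectangle.

We also need many modifiable copies of a single array.

\begin{lemma}\label{lem:copy}
An array of length $O(n)$ can be preprocessed in $O(n)$ time so that each of the following takes $O(\log n)$ time and $O(1)$ new words of memory: create a private copy; read an entry of a copy; add a number to an interval of a copy; find a minimum entry of a copy.
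\end{lemma}
\begin{proof}
Build one static range-minimum tree. A copy is a balanced search tree whose leaves are the pieces into which its operations have cut the array. Each node stores an additive offset and the minimum below it. An addition cuts at most two pieces, and the static tree gives the minima of the new pieces.
\end{proof}

\section{Key Lemmas: Relationships}\label{sec:key}
The following is a version, with some slack, of the observation behind \cite[Lemma~8.1]{AKS} and \cite[Lemma~3.1]{RAKW}.

\begin{lemma}\label{lem:block}
Let $q,p,z$ be distinct points and $u$ a unit vector. Suppose that $p-q$ and $z-q$ make angles at most $5\theta$ with $u$, and that $\angle(p-z,u)\le\pi/2+\theta$. Then $|pz|<|pq|$ and $|qz|\le|pq|/\cos6\theta$.
\end{lemma}
\begin{proof}
In the triangle $qpz$, the angle at $q$ is at most $10\theta$. The angle at $z$ is $\pi-\angle(z-q,p-z)\ge\pi/2-6\theta>10\theta$, which gives the first claim. If the angle at $z$ is at least $\pi/2$, then $pq$ is the longest side. Otherwise its sine is at least $\cos6\theta$, and the law of sines gives the second claim.
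\end{proof}

Time is divided into \emph{epochs}. The first starts at the initial time. Each later one starts just after a swap, which belongs to the preceding epoch. The positions and the list orders at the start $t_0$ of an epoch form its \emph{snapshot}.

Let $C_u(q,\alpha)$ be the set of points $z\ne q$ with $\angle(z-q,u)\le\alpha$ in the snapshot. Section~\ref{sec:static} constructs \emph{approximate cones} $N_u^-(q)$ and $N_u^+(q)$, subsets of $P$ that are fixed during the epoch and satisfy
\begin{equation}\label{eq:cones}
N^-_u(q)\subseteq C_u(q,\theta),\quad
C_u(q,2\theta)\subseteq N^+_u(q)\subseteq C_u(q,3\theta),\quad
\bigcup_{u\in U}N^-_u(q)=P\setminus\{q\}.
\end{equation}
We use the following sets. The first two are fixed during the epoch, and the last two grow.
\begin{itemize}
\item $Z_u(p)$ is the set of points that precede $p$ in $L(u)$ in the snapshot.
\item $T^\pm_u(q,p)=N^\pm_u(q)\cap Z_u(p)$.
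\item $H_u(p)$ is the set of points of $Z_u(p)$ that have swapped with $p$ in $L(u)$ during the epoch.
\item $D(q)$ is the set of points that have swapped with $q$ in any list during the epoch.
\end{itemize}
When $u,q,p$ are understood we write $Z$, $T^\pm$, and $H$. A \emph{relaxed $k$-SYG} is any directed graph on $P$ that contains the edge $q\to p$ whenever one of the following holds:
\begin{enumerate}
\item[(R1)] $p\in D(q)$;
\item[(R2)] for some $u$, we have $p\in N_u^-(q)$ and $|T^-|<4(k+|D(q)|)$;
\item[(R3)] for some $u$, we have $p\in N_u^-(q)$ and $4|T^+\setminus H|<|T^-|$.
\end{enumerate}
Rule (R2) says that $p$ started near the front of a cone of $q$. Rule (R3) says that $p$ has since overtaken most of the points in front of it.

The next lemma shows that the in-neighbors of $p$ include its $k$-nearest neighbors, even when the graph is one swap out of date. We count the initial time as a swap time, and take missing later swap times to be $\infty$.

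\begin{lemma}\label{lem:super}
Let $t_1<t_2<t_3$ be consecutive swap times, and let $G$ be a relaxed $k$-SYG just after $t_1$. If $q\to p$ is not in $G$, then at every time $t\in[t_1,t_3]$ at least $k$ other points are strictly closer to $p$ than $q$ is.
\end{lemma}
\begin{proof}
Take the sets $D$ and $H$ just after $t_1$, and choose $u$ with $p\in N_u^-(q)$. Since (R2) and (R3) fail, $|T^+\setminus H|\ge|T^-|/4\ge k+|D(q)|$. So there are at least $k$ points $z\in T^+\setminus(H\cup D(q))$. Since (R1) fails, $p\notin D(q)$.

Let $t'=\min(t,t_2)$. Apply Lemma~\ref{lem:dir} on $[t_0,t']$ and on $[t',t]$. By \eqref{eq:cones}, at time $t$ both $z-q$ and $p-q$ are within $5\theta$ of $u$. Since $z\in Z\setminus H$, we have $u\cdot(p-z)\ge0$ at time $t'$, and hence $\angle(p-z,u)\le\pi/2+\theta$ at time $t$. Lemma~\ref{lem:block} gives $|pz|<|pq|$.
\end{proof}

Call a triple $(u,q,p)$ \emph{admissible} if $p\in N_u^-(q)$ and $2|T^+\setminus H|<|T^-|$. This is weaker than the condition in (R3), and once true it stays true for the rest of the epoch. The approximate cones change arbitrarily between epochs, so level bounds do not apply to them. Using $T^+$ on one side of the inequality and $T^-$ on the other lets us pass to an exact cone.

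\begin{lemma}\label{lem:charge}
However the epochs are chosen, the number of admissible triples, summed over all epochs, is $O(n^2\beta\log n)$.
\end{lemma}
\begin{proof}
Fix $q$ and $u$. Let $K(t)$ be the set of points $z\ne q$ with $\angle(z-q,u)\le2\theta$ at time $t$. Each point belongs to $K(t)$ during $O(1)$ intervals. The graphs of $u\cdot(z-q)$ over these intervals form $O(n)$ arcs. Give each vertex of level $j$ the weight $1/j$; sums of this kind also occur in the analysis of randomized kinetic heaps~\cite{BGR}. By Theorem~\ref{thm:levels}, the vertices with levels in $[j,2j)$ weigh $O(n\beta)$ together. So the total weight is $O(n\beta\log n)$.

Consider one epoch. Let $w$ be the weight of its vertices, and let $x$ be the number of times that a point enters or leaves $K(t)$ during it. Let $(u,q,p)$ be admissible, and let $i$ be the rank of $p$ in $K(t_0)$ in the order of $L(u)$. The set $T$ of its $i-1$ predecessors in $K(t_0)$ satisfies $T^-\subseteq T\subseteq T^+$. Therefore $2|T\setminus H|<|T|$, and so $|T\cap H|\ge i/2$.

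At most $5x$ of these points $p$ have $i\le4x$ or leave $K(t)$ during the epoch. Any other $p$ crosses at least $i/2-x\ge i/4$ arcs. If its rank never exceeds $2i$, all these crossings have level at most $2i$. Otherwise, up to the moment when its rank first exceeds $2i$, the rank increases more than $i$ times. At most $x$ of the increases are due to points entering $K(t)$, and the rest are crossings of level at most $2i$. In both cases the arc of $p$ carries weight at least $1/8$ in this epoch.

Each vertex lies on two arcs, so the epoch has at most $5x+16w$ admissible triples with the given $q$ and $u$. The values $x$ sum to $O(n)$ and the values $w$ to $O(n\beta\log n)$. Summing over $q$ and $u$ completes the proof.
\end{proof}

\section{Computing the Approximate Cones}\label{sec:static}
Everything in this section refers to the snapshot. We use the net-tree of Har-Peled and Mendel~\cite{HM} and its associated pair decomposition. We include proofs because we need a deterministic construction and a constant bound on the number of pairs per cluster.

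Define sets $Y_i\subseteq P$ for all integers $i$. If $4^i$ is at most the closest pair distance, let $Y_i=P$. Otherwise let $Y_i$ be a maximal subset of $Y_{i-1}$ with pairwise distances at least $4^i$. The parent of a point of $Y_{i-1}$ is a nearest point of $Y_i$. Write $z_i$ for the ancestor of $z$ in $Y_i$; then $|zz_i|\le\frac43 4^i$. For $y\in Y_i$, the set $\{z:z_i=y\}$ is the \emph{cluster of scale $i$} with \emph{center} $y$.

We identify clusters that are equal as sets. Under inclusion they form a tree with fewer than $2n$ nodes, and by packing each node has $O(1)$ children. Number the points so that every cluster is an interval.

Let $\Lambda=10/\theta$. The \emph{scale} of an ordered pair $(q,z)$ of distinct points is the largest $i$ with $|q_iz_i|\ge\Lambda4^i$. Its \emph{link} is $(A,B)$, where $A$ and $B$ are the clusters of scale $i$ containing $q$ and $z$. All pairs in $A\times B$ have this scale and this link, so the links partition the ordered pairs.

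The link is \emph{narrow} for $u$ if $\angle(z_i-q_i,u)\le\theta/2$, and \emph{wide} for $u$ if this angle is at most $5\theta/2$. Thus narrow links are also wide. Let $N_u^-(q)$ be the union of the sets $B$ over the narrow links $(A,B)$ with $q\in A$. Define $N_u^+(q)$ in the same way from the wide links.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item[(a)] A pair $(q,z)$ of scale $i$ has $(\Lambda-3)4^i\le|qz|\le5\Lambda4^i$, and \eqref{eq:cones} holds.
\item[(b)] If $z,p\in N_u^+(q)$ and the scale of $(q,p)$ exceeds that of $(q,z)$ by at least $2$, then $z$ precedes $p$ in $L(u)$.
\item[(c)] Every cluster is a side of $O(1)$ links.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The distance bounds follow from $|q_iz_i|\ge\Lambda4^i$ and $|q_{i+1}z_{i+1}|<\Lambda4^{i+1}$. The angle between $z-q$ and $z_i-q_i$ is at most $\arcsin(8/(3\Lambda))\le\theta/2$. Every link is narrow for some $u$, so \eqref{eq:cones} follows.

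(b) If $(q,p)$ has scale $i$, then $u\cdot(z-q)\le5\Lambda4^{i-2}<(\Lambda-3)4^i\cos3\theta\le u\cdot(p-q)$.

(c) By (a) and packing, a cluster is in $O(1)$ links of each scale. Suppose that $B$, with center $y$, is in a link of scale $i$, and let $a$ be a point of the other side. Suppose that $B$ is also a cluster of a scale $j$ with $4^{j-i}>30\Lambda$. Its center at scale $j$ is again $y$, the only point of $Y_i$ in $B$. Moreover,
\[
|a_{j-1}y|\le\tfrac13 4^j+5\Lambda4^i<\tfrac12 4^j.
\]
So $y$ is the unique point of $Y_j$ nearest to $a_{j-1}$. This gives $a\in B$, a contradiction. Hence the links of $B$ have $O(1)$ different scales.
\end{proof}

\begin{lemma}\label{lem:build}
The clusters and links can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Call distinct $y,y'\in Y_i$ \emph{close at scale $i$} if $|yy'|\le5\Lambda4^i$. Build a WSPD with $\eta=1/(10\Lambda)$. The WSPD pair that separates such $y$ and $y'$ has sides of diameter less than $4^i$, so $y$ and $y'$ are the only points of $Y_i$ in those sides. The sides are at distance $\Theta(4^i)$. Thus each WSPD pair is relevant at $O(1)$ scales, which can be computed from one point of each side.

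Process these $O(n)$ combinations of a pair and a scale in increasing order of scale. Keep $Y_i$ in a search tree in the leaf order of the WSPD, so that each combination needs two successor searches. The close pairs at scale $i$ give $Y_{i+1}$, by greedy selection, and the parents. If there are none, then $Y_{i+1}=Y_i$.

If $|y_jy'_j|<\Lambda4^j$, then $|y_{j+1}y'_{j+1}|<\Lambda4^j+2\cdot4^{j+1}<\Lambda4^{j+1}$. So the links of scale $i$ are given by the close pairs with $|yy'|\ge\Lambda4^i$ whose parents are at distance less than $\Lambda4^{i+1}$.
\end{proof}

For each $u$, give every cluster a pointer to its lowest proper ancestor that is the first side of a narrow link, and likewise for second sides. The narrow links that contain a given point in a given side can then be listed by nondecreasing scale, in $O(1)$ time each.

\begin{lemma}\label{lem:first}
After $O(n)$ further preprocessing, the first $m$ points of $N_u^-(q)$ in the order of $L(u)$ can be found in $O(m\log n)$ time and $O(m)$ space.
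\end{lemma}
\begin{proof}
By Lemma~\ref{lem:links}(b,c), these points lie in the sets $B$ of the first $m+O(1)$ narrow links $(A,B)$ with $q\in A$. Put these intervals in a heap, each keyed by its earliest point, which a range-minimum tree provides. Repeatedly extract the earliest point and insert the two remaining parts of its interval.
\end{proof}

\begin{lemma}\label{lem:open}
There is a constant $c_0$ with the following property. Fix $u$ and $p$, and let $(A_1,B_1),(A_2,B_2),\dots$ be the narrow links with $p$ in the second side, by nondecreasing scale. If $q\in A_m$ and $(u,q,p)$ is admissible, then $m\le2|H|+c_0$.
\end{lemma}
\begin{proof}
The sets $A_j$ are disjoint. By Lemma~\ref{lem:links}(a,c), for all but a constant number $c_0$ of the indices $j\le m$, every $a\in A_j$ satisfies $|ap|\le|qp|\sin\theta$. For such a point, $\angle(a-q,u)\le2\theta$, so $a\in N_u^+(q)$. Also $a\in Z$, because $p\in N_u^-(a)$. Thus $|T^+|\ge m-c_0$. Admissibility gives $2|T^+\setminus H|<|T^+|$, and hence $|T^+|<2|H|$.
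\end{proof}

\section{Kinetic Relaxed $k$-Semi-Yao Graph}\label{sec:kin}
At the start of an epoch we build the structures of Section~\ref{sec:static} and set $j(q)=2k$ for every $q$. The graph $G$ gets an edge from $q$ to each of the first $4j(q)$ points of each $N_u^-(q)$, or to all of them if there are fewer. Within the epoch we only insert edges. To satisfy (R2), we keep $j(q)\ge k+|D(q)|$.

Rule (R3) is harder, because one new member of $H_u(p)$ can change $|T^+\setminus H|$ for many points $q$, spread over many links. We therefore track $|(B\cap Z)\setminus H|$ for each cluster $B$ only up to a factor of two.

\paragraph{The structure for one pair $(u,p)$.}
Give a wide link the weight $\omega=1$ if it is narrow, and $\omega=2$ otherwise. The pair $(u,p)$ has a search tree on $H$ with subtree sizes, and a number $h(B)$ for each cluster $B$. Initially $h(B)=0$, and only nonzero values are stored. It also has private copies (Lemma~\ref{lem:copy}) of two arrays whose initial contents do not depend on $p$:
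\begin{itemize}
\item A \emph{counter} for each cluster $B$, initially $\lfloor|B|/2\rfloor$. The counters are laid out along the heavy paths~\cite{ST} of the cluster tree, so the clusters that contain a given point form $O(\log n)$ intervals.
\item A \emph{score} for each point $q$, initially $2n+\sum\omega(A,B)|B|$, where the sum is over the wide links with $q\in A$.
\end{itemize}
The structure is created when $H$ first becomes nonempty; before then no triple $(u,q,p)$ is admissible. For any cluster $B$ we can find $|B\cap H|$ and $|B\cap Z|$ in $O(\log n)$ time. The latter is a rectangle count on the pairs (number of a point, its snapshot rank in $L(u)$). There are two operations.

To \emph{refresh} a cluster $B$, subtract $2(|B\cap H|-h(B))$ from the scores in $A$ for each wide link $(A,B)$. Then set $h(B)=|B\cap H|$, and set the counter of $B$ to $\lfloor|(B\cap Z)\setminus H|/2\rfloor$.

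To \emph{open} a narrow link $(A,B)$ of scale $i$ with $p\in B$, subtract
\begin{equation}\label{eq:open}
2n+\sum_{\text{wide }(A',B'):\ q\in A'}\omega(A',B')\,|B'\setminus Z|
\end{equation}
from the score of each $q\in A$. Then refresh $B'$ for each \emph{nearby} link, that is, each wide link $(A',B')$ of scale $i-1$, $i$, or $i+1$ with $A'\cap A\ne\emptyset$.

Each operation takes $O(\log n)$ time and $O(1)$ new words. For a refresh this follows from Lemma~\ref{lem:links}(c). For an opening, there are $O(1)$ nearby links, since $A'$ is $A$, its parent, or one of its children. Each contributes one interval addition on $A\cap A'$. By Lemma~\ref{lem:links}(b), the links of smaller scale in \eqref{eq:open} have $B'\subseteq Z$ and contribute nothing. Those of larger scale have $A'\supseteq A$ and $B'\cap Z=\emptyset$, so their total contribution depends only on $u$ and $(A,B)$. These totals and the initial arrays are computed at the start of the epoch, in $O(n)$ time, by traversing the cluster tree.

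\paragraph{Handling swap events.}
Suppose two points swap in $L(u)$. Name them $z$ and $p$ so that $z\in Z_u(p)$. After updating $L(u)$, we take the following steps.
\begin{enumerate}
\item[\texttt{S1)}] Add $z$ to $D(p)$ and $p$ to $D(z)$. Insert $z\to p$ and $p\to z$ into $G$.
\item[\texttt{S2)}] For each $q\in\{z,p\}$ with $k+|D(q)|>j(q)$, double $j(q)$. Then, for every $u'\in U$, insert the edges from $q$ to the first $4j(q)$ points of $N_{u'}^-(q)$.
\item[\texttt{S3)}] If $z\in H=H_u(p)$, stop. Otherwise add $z$ to $H$. In the structure for $(u,p)$, decrement the counters of all clusters containing $z$, and refresh every cluster whose counter is negative.
\item[\texttt{S4)}] Open those of the first $2|H|+c_0$ links in Lemma~\ref{lem:open} that are not yet open.
\item[\texttt{S5)}] While some point $q$ has a negative score, \emph{report} it: insert $q\to p$ into $G$, and add $2n$ to the score of $q$.
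\end{enumerate}
The edges of $G$ are kept in a search tree, and duplicate insertions are ignored.

\begin{lemma}\label{lem:correct}
After each swap, $G$ is a relaxed $k$-SYG. The structure for $(u,p)$ reports $q$ only if $(u,q,p)$ is admissible, and at most once per epoch.
\end{lemma}
\begin{proof}
Steps \texttt{S1} and \texttt{S2} enforce (R1) and (R2). Consider the state in Step \texttt{S5}, when no counter is negative. We claim that
\begin{equation}\label{eq:acc}
0\le|B\cap H|-h(B)\le|(B\cap Z)\setminus H|
\end{equation}
for every cluster $B$ that has been refreshed, is contained in $Z$, or is disjoint from $Z$. The last case is trivial. In the other two, let $r$ be the value of $|(B\cap Z)\setminus H|$ at the last refresh, or at the start if there was none. The counter was then $\lfloor r/2\rfloor$, and it has since been decremented $x=|B\cap H|-h(B)$ times. So $x\le r-x$, which is \eqref{eq:acc}.

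A point that is not in the first side of an open link has a positive score, since refreshes have subtracted less than $2n$ from it. Now let $q$ be in the first side of an open link, and not yet reported. Its score is
\[
\sigma=2|T^+|-|T^-|-2\sum h(B),
\]
where the sum is over the wide links $(A,B)$ with $q\in A$. These sets $B$ partition $N_u^+(q)$, so $\sum|B\cap H|=|T^+\cap H|$. Each of them satisfies \eqref{eq:acc}: those of nearby links were refreshed at the opening, and the others are contained in $Z$ or disjoint from it. Therefore
\[
2|T^+\setminus H|-|T^-|\ \le\ \sigma\ \le\ 4|T^+\setminus H|-|T^-|.
\]
By the left inequality, a negative score implies admissibility. It also shows that $\sigma>-n$ at all times, so a reported point never has a negative score again. If $(u,q,p)$ satisfies the condition in (R3), then its link is open by Lemma~\ref{lem:open}, and the right inequality shows that $q$ is reported.
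\end{proof}

\begin{lemma}\label{lem:cost}
In an epoch with $m$ swaps and $r$ reports, Steps \texttt{S1}--\texttt{S5} allocate $O(m\log n+r)$ words in total and take $O(m\log^2n+r\log n)$ time.
\end{lemma}
\begin{proof}
Step \texttt{S1} is clear. When $j(q)$ is doubled to a value $j\ge4k$, we have $|D(q)|>j/2-k\ge j/4$. By Lemma~\ref{lem:first}, Step \texttt{S2} therefore uses $O(\sum_q|D(q)|)=O(m)$ words and $O(m\log n)$ time.

Fix $(u,p)$, and take $H$ at the end of the epoch. The decrements amount to $O(|H|\log n)$ interval additions. There are $O(|H|)$ openings, which cause $O(|H|)$ refreshes.

If the first refresh of $B$ is caused by its counter, then $|B\cap H|>|B|/2$. The maximal clusters with this property are disjoint and have total size at most $2|H|$. A cluster $B$ contains fewer than $2|B|$ clusters, so at most $4|H|$ clusters have the property. Thus only $O(|H|)$ clusters are ever refreshed. When a counter causes a later refresh of $B$, the number $|(B\cap Z)\setminus H|$ has dropped below half its value at the previous refresh. So there are $O(|H|\log n)$ refreshes in all.

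Negative counters and scores are found by minimum queries. Each operation counted above, and each report, costs $O(\log n)$ time and $O(1)$ words. Finally, $\sum_{u,p}|H_u(p)|\le m$.
\end{proof}

\paragraph{Ending an epoch.}
As soon as Steps \texttt{S1}--\texttt{S5} have allocated $kn$ words in the current epoch, we abandon them and start a new epoch at the current swap. We first insert the edges of the new graph, and then delete the old edges that are not in it.

\begin{theorem}\label{thm:graph}
A relaxed $k$-SYG can be maintained in $O(kn)$ space after $O(kn\log n)$ preprocessing time. The only events are the $O(n^2)$ swaps. The graph undergoes $O(n^2\beta\log n)$ edge insertions and deletions, and the total processing time is $O(n^2\beta\log^2n)$.
\end{theorem}
\begin{proof}
Starting an epoch takes $O(kn)$ space and $O(kn\log n)$ time, by Lemmas~\ref{lem:build} and~\ref{lem:first}. The rule for ending it then gives the space bound.

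By Lemmas~\ref{lem:charge} and~\ref{lem:correct}, there are $O(n^2\beta\log n)$ reports over all epochs, even if the abandoned steps are run to completion. By Lemma~\ref{lem:cost}, the steps allocate $O(n^2\beta\log n)$ words in total and take $O(n^2\beta\log^2n)$ time. Every epoch but the last accounts for $kn$ words, so there are $O((n/k)\beta\log n)$ epochs. Each causes $O(kn)$ edge changes, and takes $O(kn\log n)$ time to set up and discard.
\end{proof}

\section{The Applications}\label{sec:app}
\subsection{Kinetic All $k$-Nearest Neighbors}
For each $p$, keep its $k$ nearest in-neighbors in $G$ in a kinetic sorted list, and its other in-neighbors in a kinetic tournament. Both are keyed by squared distance from $p$. One more certificate compares the last point of the list with the winner of the tournament. When it fails, these two points change places. By Lemma~\ref{lem:super}, the list holds the true $k$-nearest neighbors of $p$. In particular, changes to $G$ affect only the tournaments.

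\paragraph{Worst-case response time.}
A single swap may cause many reports, or a whole rebuilding. By Lemma~\ref{lem:super}, however, this work is not due until the next swap. We update $L(u)$ at once and leave the rest pending. While work is pending we keep one extra certificate, an \emph{alarm}, which fails halfway between the time when it is set and the next scheduled swap (after one time unit, if no swap is scheduled). At an alarm we perform $\Theta(\log^2n)$ steps of the pending work, treating a tournament update as indivisible, and set the alarm again.

The work is finite, so it ends before the next swap. Insertions precede deletions, so meanwhile the stored graph contains the old graph or the new one, and Lemma~\ref{lem:super} covers both. Alarms only spread the work, and they may be close together in time. Without them, all the bounds below still hold, except the worst-case time per event.

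\begin{theorem}\label{thm:main}
For $n$ points moving in $\R^d$ along polynomial trajectories of degree at most $s$, and for any $1\le k<n$, a deterministic KDS maintains all the ordered $k$-nearest neighbors with the following bounds.
\begin{enumerate}
\item It uses $O(kn)$ space and $O(kn\log n)$ preprocessing time.
\item It processes $O(E)$ events, where $E=kn^2\beta+n^2\beta^2(k^{1-\delta}+\log n)\log n$. Thus $E=O(kn^2\beta^2\log^2n)$ for all $k$, and $E=O(kn^2\beta)$ for $k\ge\log^{3/\delta}n$.
\item Each event takes worst-case time $O(\log^2n)$, and the total time is $O(E\log n)$.
\end{enumerate}
The output can change $\Omega(kn^2)$ times, so the KDS is compact, efficient, and responsive.
\end{theorem}
\begin{proof}
Statement 1 follows from Theorem~\ref{thm:graph}. For each $p$, consider the arrangement of the squared distances from $p$ to all the $n-1$ other points. An exchange within the list of $p$ is a vertex of level less than $k$ in this arrangement. An exchange between the list and the tournament is a vertex of level $k$. By Theorem~\ref{thm:levels}, summed over $p$, there are $O(kn^2\beta)$ events of the first kind, each taking $O(\log n)$ time, and $O(k^{1-\delta}n^2\beta)$ of the second kind.

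Together with the changes to $G$, this gives $m=O(n^2\beta(k^{1-\delta}+\log n))$ tournament updates. By Theorem~\ref{thm:tour}, the tournaments generate $O(m\beta\log n)$ events and take $O(m\beta\log^2n)$ time. The work deferred at swaps takes $O(n^2\beta\log^3n)$ time, including its tournament updates, so there are $O(n^2\beta\log n)$ alarms. This proves statements 2 and 3.

For the lower bound, put $\lceil n/2\rceil$ stationary points at consecutive integers on a line. Let the other points travel at unit speed along a parallel line at distance $1$, spaced $10n$ apart. When a traveler passes $i+\frac12$ in the middle half of the stationary points, its neighbors $i-j$ and $i+1+j$ exchange ranks $2j+1$ and $2j+2$, for every $j\ge0$ for which both exist. This makes $\Omega(k)$ changes to its list, and there are $\Omega(n^2)$ such passages. A small perturbation makes all these changes occur at different times.
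\end{proof}

\subsection{Reverse $k$-Nearest Neighbor Queries}
A reverse $k$-nearest neighbor query with a point $q\notin P$ asks for all $p\in P$ that are at least as close to $q$ as to their $k$th nearest neighbor. The algorithm of \cite[Theorem~6.3]{RAKW} answers it in $O(\log^dn+k)$ time. It needs only the $k$th nearest neighbor of each point and a constant number of range trees, which use $O(n\log^{d+1}n)$ space and process $O(n^2)$ events in $O(\log^{d+1}n)$ time each. With Theorem~\ref{thm:main}, the same query time and space are obtained with $O(E)$ events in place of $O(n^2\phi(n))$.

\section{Kinetic All $(1+\epsilon)$-Nearest Neighbors and Closest Pair}\label{sec:approx}
Choose $\theta\le1/20$ with $1/\cos6\theta<1+\epsilon$, and let $G$ be the graph of Theorem~\ref{thm:graph} for $k=1$. We extract a subgraph of constant degree by keeping edges that are extreme at both ends, in the spirit of \cite{AdB} and \cite[Section~7]{RAKW}.

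The \emph{type} of an edge $q\to p$ is the vector of signs of $u\cdot(p-q)$ for $u\in U$. By Lemma~\ref{lem:dir}, each type has an \emph{axis} $u\in U$ within $3\theta/2$ of all vectors of that type. We filter $G$ in two rounds, treating each type, with its axis $u$, separately.
\begin{enumerate}
\item For each $q$, keep the edge $q\to p$ of this type whose head comes first in $L(u)$.
\item For each $p$, keep the surviving edge $q\to p$ of this type whose tail comes last in $L(u)$.
\end{enumerate}
The resulting graph $G'$ has maximum degree $O(1)$.

\begin{lemma}\label{lem:filter}
Let $t_1<t_2<t_3$ be consecutive swap times, and take $G'$ just after $t_1$. At every time $t\in[t_1,t_3]$, each point has a $(1+\epsilon)$-nearest neighbor among its in-neighbors in $G'$, and the closest pair is an edge of $G'$.
\end{lemma}
\begin{proof}
Let $q$ be a nearest neighbor of $p$ at time $t$. By Lemma~\ref{lem:super}, $q\to p$ is in $G$. Consider its type just after $t_1$, with axis $u$. By Lemma~\ref{lem:dir}, at time $t$ every edge that had this type is within $5\theta/2$ of $u$, and $\angle(b-a,u)\le\pi/2+\theta$ whenever $a$ preceded $b$ in $L(u)$ just after $t_1$.

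If the first round kept an edge $q\to z$ of this type with $z\ne p$, Lemma~\ref{lem:block} would give $|pz|<|pq|$. So $q\to p$ survives the first round. Let $q'\to p$ be the edge of this type kept in the second round, and suppose $q'\ne q$. Lemma~\ref{lem:block}, with $(p,q,q',-u)$ in place of $(q,p,z,u)$, gives $|pq'|\le|pq|/\cos6\theta$ and $|qq'|<|pq|$. The first inequality shows that $q'$ is a $(1+\epsilon)$-nearest neighbor of $p$. The second is impossible if $p,q$ is a closest pair.
\end{proof}

\begin{theorem}\label{thm:approx}
All the $(1+\epsilon)$-nearest neighbors can be maintained with $O(n^2\beta^3\log n)$ events and $O(1)$ certificates per point. The closest pair can be maintained with $O(n^2\beta^4\log^2n)$ events and $O(\log n)$ certificates per point. Both KDS's are deterministic, use $O(n)$ space and $O(n\log n)$ preprocessing time, and handle each event in worst-case time $O(\log^2n)$.
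\end{theorem}
\begin{proof}
Use one tournament for each round, point, and type, keyed by projection on the axis. The comparisons in these tournaments follow from the lists $L(u)$, so we do not put them in the event queue. We file each in a search tree under its direction and its pair of points. At a swap we look up the comparisons that have failed and repair them, and then apply the updates.

An edge changes type only when its endpoints swap. So the first round receives $M=O(n^2\beta\log n)$ updates. A tournament with $m$ updates and at most $n$ elements changes its winner $O(m\beta)$ times: split the updates into blocks of $n$, and apply the envelope bound of Theorem~\ref{thm:levels} to each block. Hence the second round receives $O(M\beta)$ updates, and $G'$ changes $O(M\beta^2)$ times. By Theorem~\ref{thm:tour}, the total work is $O(M\beta^2\log^2n)$.

Spread this work over $O(M\beta^2)$ alarms, as in Section~\ref{sec:app}. For each swap, first compute the net change to $G'$, and then apply its insertions followed by its deletions. The stored graph always has constant degree and contains the old or the new $G'$. Lemma~\ref{lem:filter} covers both.

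For approximate neighbors, each point keeps its $O(1)$ in-neighbors in a kinetic list sorted by distance. Such a list has $O(1)$ events between consecutive updates, which gives $O(M\beta^2)$ events in all. For the closest pair, keep the $O(n)$ undirected edges in one tournament, keyed by squared length. By Theorem~\ref{thm:tour}, it has $O(M\beta^3\log n)$ events. The only other certificates are the alarm and those of the lists $L(u)$, so the constant degree gives the stated locality.
\end{proof}

\section{Discussion and Conclusion}\label{sec:end}
For every $k$ and every fixed dimension, all the $k$-nearest neighbors of moving points can be maintained in space proportional to the output, with a number of events within a polylogarithmic factor of the worst-case number of output changes.

Several questions remain. The KDS of Theorem~\ref{thm:main} has $O(k)$ certificates per point on average, but a point with many in-neighbors is in many certificates. The question in~\cite{RAKW} of a local KDS for the exact nearest neighbors is therefore still open. For constant $k$, a factor $\beta^2\log^2n$ separates our event bound from the lower bound. Finally, we do not maintain the exact $k$-SYG, and our reverse queries still use range trees. We do not know whether either task can be done efficiently in $O(kn)$ space.

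\end{document}
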